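# Sharp limits on coherence effects in the pion spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how soft the pion spectrum of a classical source can be when its currents are correlated only over a range $\ell$, which counts transverse distance plus duration. The emitters may have any shape, and the source may expand. At every transverse mass $m_T$, the spectrum $dN/d^2p_T$ divided by the yield above $m_T$ is at most $(\ell+1/m_T)^2/16\pi$. The best possible bound is found exactly and is a Painlevé function. We also obtain the optimal lower bound on the fraction of pions of long-range origin, given the yields above two momentum cuts. Long-lived emitters reach these limits just as large domains do, so soft pions can establish long-range coherence but cannot by themselves establish a disoriented chiral condensate.

PACS number(s): 25.75.-q, 25.75.Dw, 25.75.Gz

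## I. Introduction

Heavy-ion collisions at the LHC produce more pions at low transverse momentum than hydrodynamic models predict. The excess survives a recent Bayesian scan of a seventeen-parameter hybrid model [1]. Multi-pion Bose-Einstein correlations are also suppressed in a way that may indicate partly coherent emission [2]. One possible source of soft coherent pions is a disoriented chiral condensate (DCC) [3,4].

Zhang, Chao and Gao [5] pointed out that the wave packets of ordinary chaotic emitters also soften the spectrum. In the classical current formalism [6] they calculated the spectrum of an instantaneous Gaussian source containing a Gaussian DCC. They found the DCC radius to matter more than the wave packet length, and proposed soft pions as a DCC signal. Later work treated emitters of finite size and duration [7] and the partial coherence of neighbouring emitters [8]. Ru, Bary and Zhang [9] added an expanding Gaussian coherent source to viscous hydrodynamics and described LHC data with a coherent fraction of 33%.

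These calculations start from a chosen emission profile or background. They leave open whether emitters of another shape could produce the same soft pions. How many soft pions can *any* source of a given coherence range emit, and how large a long-range component is required if more are seen?

We answer both questions. Let $M=\sqrt{p_T^2+m^2}$, where $m$ is the pion mass, and let $N_>(M)$ be the mean number of pions with transverse mass above $M$. For every source of range $\ell$, as defined in Section II, the azimuthally averaged spectrum obeys

$$
h(M)\equiv\frac{1}{N_>(M)}\frac{dN}{d^2p_T}\;\le\;\frac{\sigma(M^2\ell^2/4)}{\pi M^2}\;\le\;\frac{1}{16\pi}\Big(\ell+\frac1M\Big)^2 . \tag{1}
$$

Here $\sigma$ is the Painlevé function defined in eq. (15). The first inequality is optimal for every $M$ and $\ell$.

The method builds on the factorization of positive definite functions of compact support [10,11] and on the concentration problem of Slepian, Landau and Pollak [12]. The term $\ell^2/16\pi$ is the known solution of Turán's extremal problem for a disc [13], which corresponds to a static nonrelativistic source at $p_T=0$. The differential equation for $\sigma$ and the asymptotics that we need come from random matrix theory [14,15]. To our knowledge, the reduction of relativistic expanding sources to this problem, the bounds (1) and their consequences are new.

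Section II derives the general form of the spectrum. Section III derives the limits, proves their optimality and applies them to the example of Ref. [5]. Section IV gives the conclusions.

## II. Pion spectrum distribution for a source of finite coherence range

In each event the pions are in the coherent state created by real classical currents $j_a(x)$, where $a$ is the Cartesian isospin index. The currents may have any probability distribution over events. The mean spectrum is [6]

$$
\frac{dN}{dy\,d^2p_T}=\frac{W(P)}{2\pi},\qquad 
W(P)=\frac1{8\pi^2}\sum_a\Big\langle\Big|\int d^4x\,j_a(x)e^{iP\cdot x}\Big|^2\Big\rangle , \tag{2}
$$

with $P$ on the mass shell. The sum over $a=1,2$ gives $\pi^++\pi^-$, and $a=3$ gives $\pi^0$. Equation (2) also defines $W$ off the mass shell, and $W\ge0$ for every real four-vector $P$.

In terms of the separation $\xi=(t,\vec r,z)$ of two source points, with $\vec r$ transverse to the beam,

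$$
W(P)=\int\cos(P\cdot\xi)\,C(d\xi),\qquad 
C(\xi)=\frac1{8\pi^2}\sum_a\int d^4Y\,\big\langle j_a(Y+\tfrac\xi2)\,j_a(Y-\tfrac\xi2)\big\rangle . \tag{3}
$$

We take $C$ to be a finite signed measure, so that delta functions are allowed. We assume that the mean multiplicity is finite and nonzero.

We say that a source has **range $\ell$** if it is a sum of mutually uncorrelated components, each of one of two types.

**(a)** In some longitudinally boosted frame, which may depend on the component, $C$ vanishes outside $|t|+r\le\ell$.

**(b)** $C$ vanishes outside the region $r\le\ell$, $|t|\le|z|$. In addition, $\log^+(1/m\zeta)$ is integrable with respect to $|C|$, where $\zeta=\sqrt{z^2-t^2}$ and $\log^+=\max(\log,0)$.

An emitter of transverse diameter $b$ and lifetime $\tau$ is of type (a) with $\ell=b+\tau$. Type (b) describes emission from a Bjorken surface of fixed proper time, with arbitrary correlations in space-time rapidity. Its integrability condition holds for bounded currents on a bounded part of that surface. Neither type restricts the size of the whole source or its longitudinal coherence length.

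Transverse flow is covered as well. Suppose that an emitter has $|t|+|\vec\xi|\le\ell_0$ in its rest frame. This quantity is the maximum of $|n\cdot\xi|$ over null vectors with $n^0=1$. A boost of rapidity $\eta_T$ multiplies $n^0$ by at most $e^{\eta_T}$. An emitter with transverse rapidity $\eta_T$ is therefore of type (a) with $\ell=e^{\eta_T}\ell_0$.

We study the distribution $U(M)=dN/dM$, integrated over rapidity. It is invariant under longitudinal boosts. If copies of a source are spread uniformly in rapidity, it is also proportional to the spectrum on the rapidity plateau. Writing $p=p_T$ and averaging eq. (3) over the azimuth, we have

$$
\overline W(P_0,P_z,p)=\int\cos(P_0t-P_zz)\,J_0(pr)\,C(d\xi)\ \ge 0, \tag{4}
$$

$$
U(M)=M\int dy\;\overline W(M\cosh y,M\sinh y,p),\qquad p^2=M^2-m^2 . \tag{5}
$$

For a component of type (a), we work in its own frame and integrate over $k=M\sinh y$. The part of eq. (4) that is odd in $k$ cancels, leaving

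$$
U(M)=\int_{-\infty}^\infty dk\,\frac{M}{\sqrt{M^2+k^2}}\,S_k(p),
$$

$$
S_k(p)=\int\cos\!\big(t\sqrt{p^2+m^2+k^2}\big)\cos(kz)\,J_0(pr)\,C(d\xi). \tag{6}
$$

For real $p$, $S_k$ is the mean of two values of $\overline W$, so it is nonnegative and bounded. Since the cosine is even, $S_k$ is an even entire function of $p$. For complex $p$ its integrand is bounded by $\exp[(|t|+r)|p|+|t|\sqrt{m^2+k^2}]$. Hence $S_k$ has exponential type at most $\ell$.

For a component of type (b), there need be no frame in which the time differences are small. Here we use the positivity of $W$ at spacelike momenta. Put $(t,z)=\pm\zeta(\sinh\eta,\cosh\eta)$. We need three standard Bessel integrals [16]:

$$
\int_{-\infty}^\infty\cos(x\sinh y)\,dy=2K_0(x),\qquad
\int_{-\infty}^\infty\cos(x\cosh y)\,dy=-\pi Y_0(x),
$$

$$
K_0(M\zeta)=-\int_0^\infty\frac{M\,Y_0(q\zeta)}{M^2+q^2}\,dq . \tag{7}
$$

For $|y|>1+\log^+(1/x)$, the phases in the first two integrals have monotone derivatives of modulus at least one. Their integrals over any finite interval are thus bounded by a constant times $1+\log^+(1/x)$. Dominated convergence lets us integrate over $y$ under the measure $C$. We obtain

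$$
U(M)=2M\int K_0(M\zeta)\,J_0(pr)\,C(d\xi),
$$

and, for $q>0$ and real $p$,

$$
T_q(p)\equiv-\pi\int Y_0(q\zeta)J_0(pr)\,C(d\xi)=\int dy\;\overline W(q\sinh y,q\cosh y,p)\ \ge0 . \tag{8}
$$

The last integral in eq. (7) now gives

$$
U(M)=\frac2\pi\int_0^\infty dq\,\frac{M^2}{M^2+q^2}\,T_q(p). \tag{9}
$$

Fubini's theorem applies because $|Y_0(q\zeta)|$ is at most a constant times $1+\log^+(m/q)+\log^+(1/m\zeta)$. By its definition, $T_q$ is even, entire, of type at most $\ell$, and bounded on the real axis.

Equations (6) and (9) have the same structure, and we treat them together. Akhiezer's theorem (Ref. [17], Theorem 7.5.1) states that an entire function $S$ of exponential type at most $\ell$, bounded and nonnegative on the real axis, equals $|F|^2$ there, with $F$ entire of type at most $\ell/2$. Write $F=f+pg$, where $f$ and $g$ are even in $p$. For even $S$,

$$
S(p)=\tfrac12\big(|F(p)|^2+|F(-p)|^2\big)=|f|^2+p^2|g|^2 .
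$$

Both $f$ and $g$ are entire in $p^2=M^2-m^2$. Since $|p|\le|M|+m$, they are even entire functions of $M$ of type at most $\ell/2$. The spectrum of any source of range $\ell$ therefore has the form

$$
U(M)=\int d\alpha\;\omega_\alpha(M)\Big[\,|f_\alpha(M)|^2+(M^2-m^2)\,|g_\alpha(M)|^2\Big]. \tag{10}
$$

The label $\alpha$ runs over the components and over $k$ or $q$. The weights $\omega_\alpha$ are those in eqs. (6) and (9), and each is positive and **nondecreasing** in $M$.

Equation (10) replaces the Gaussian chaotic spectrum of Ref. [5]. Every term is a band-limited intensity multiplied by a nondecreasing weight, and such a weight can only harden the spectrum.

## III. Coherence range effects on the pion spectrum

*The limit at one momentum.* Consider one term $\omega|f|^2$ of eq. (10), where $\omega$ may include the factor $M^2-m^2$. For almost every $\alpha$ this term has finite yield. Since $\omega$ is bounded below at large $M$, $f$ is square integrable. The Paley-Wiener theorem then gives

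$$
f(M)=(e_M,u),\qquad e_M(t)=\sqrt{2/\pi}\,\cos Mt,\qquad u\in L^2(0,\ell/2), \tag{11}
$$

with $\int_0^\infty|f|^2dM=(u,u)$. It follows that

$$
\int_M^\infty|f(M')|^2dM'=(u,(1-Q_M)u),\qquad Q_M=\int_0^M dM'\,|e_{M'})(e_{M'}| . \tag{12}
$$

The operator $Q_M$ is of trace class. The left side of eq. (12) is positive for $u\ne0$, because $f$ is entire. Thus $1-Q_M$ is positive and invertible, and the Cauchy-Schwarz inequality gives

$$
|f(M)|^2\le\rho(M)\int_M^\infty|f|^2dM',
$$

$$
\rho(M)=(e_M,(1-Q_M)^{-1}e_M)=-\frac{d}{dM}\log\det(1-Q_M). \tag{13}
$$

Equality holds for $u=(1-Q_M)^{-1}e_M$. Because $\omega$ is nondecreasing, we also have $\omega(M)|f(M)|^2\le\rho(M)\int_M^\infty\omega|f|^2dM'$. Adding the terms of eq. (10), we obtain

$$
U(M)\le\rho(M)\,N_>(M). \tag{14}
$$

The substitution $x=Mt$ shows that $\det(1-Q_M)=D(M\ell/2)$. Here $D(c)$ is the Fredholm determinant $\det(1-\mathcal K)$ on $L^2(0,c)$ for the kernel

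$$
\mathcal K(x,x')=\frac{\sin(x-x')}{\pi(x-x')}+\frac{\sin(x+x')}{\pi(x+x')} .
$$

This is Gaudin's determinant for the probability of a gap in the Gaussian orthogonal ensemble [18]. Define

$$
\sigma(s)=-s\frac{d}{ds}\log D(\sqrt s). \tag{15}
$$

Then $\rho(M)=2\sigma(M^2\ell^2/4)/M$. Since $dN/d^2p_T=U/2\pi M$, eq. (14) is the first inequality in eq. (1).

*The elementary form.* We use two published results. Tracy and Widom [14] showed, as the case of order $-1/2$ of the Bessel kernel, that $\sigma(0^+)=0$ and

$$
(s\sigma'')^2+\sigma'(\sigma-s\sigma')(4\sigma'-1)-\tfrac14\sigma'^2=0 . \tag{16}
$$

Ehrhardt [15] proved Dyson's asymptotic formula

$$
\log D(c)=-\frac{c^2}4-\frac c2-\frac18\log c+\text{const}+o(1),\qquad c\to\infty . \tag{17}
$$

Put $c=\sqrt s$ and $w(s)=(2c+1)^2/16-\sigma(s)$. We must show that $w\ge0$ for all $s>0$.

At a stationary point of $w$ we have

$$
\sigma'=\frac{2c+1}{8c},\qquad 4\sigma'-1=\frac1{2c},\qquad \sigma-s\sigma'=\frac{2c+1}{16}-w .
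$$

Equation (16) reduces there to $(s\sigma'')^2=\sigma' w/2c$. Hence $w\ge0$ at every stationary point.

Suppose that $w$ is negative somewhere. Since $w(0^+)=1/16$, there is a point $s_1$ with $w(s_1)<0$ and $w'(s_1)<0$. The derivative cannot vanish beyond $s_1$, because its first zero would be a stationary point with $w<0$. Therefore $w\le w(s_1)$ for all $s\ge s_1$, and $\int_1^S w\,ds/s\to-\infty$. However,

$$
\int_1^S w\,\frac{ds}s=\frac S4+\frac{\sqrt S}2+\frac{\log S}{16}+\log D(\sqrt S)+\text{const}
$$

converges by eq. (17). This contradiction proves the second inequality in eq. (1).

The convergence also gives $\liminf_{s\to\infty}w=0$. So the length $1/M$ in eq. (1) cannot be replaced by a smaller multiple of itself. At $p_T=0$, the relativistic correction to the static value $\ell^2/16\pi$ amounts to adding one Compton wavelength to $\ell$.

*The limit for two momentum cuts.* For $m\le M_1<M_2$, let $G=N_>(M_2)/N_>(M_1)$. This ratio needs no measurement below $M_1$. Define

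$$
\gamma=\min_{u\neq0}\frac{(u,(1-Q_{M_2})u)}{(u,(1-Q_{M_1})u)} . \tag{18}
$$

This is the lowest eigenvalue of $(1-Q_{M_1})^{-1/2}(1-Q_{M_2})(1-Q_{M_1})^{-1/2}$, an operator that differs from the identity by one of trace class.

The intensity $|f|^2$ has $G\ge\gamma$ by eq. (12). A nondecreasing weight cannot lower $G$, because it is at most $\omega(M_2)$ below $M_2$ and at least $\omega(M_2)$ above. The linear inequality $N_>(M_2)\ge\gamma N_>(M_1)$ thus holds for each term of eq. (10), and hence for their sum.

All the eigenvalues lie in $(0,1]$, so $\gamma$ is at least their product, which is a ratio of determinants. That ratio is bounded below by integrating $\rho(M)\le(M\ell+1)^2/8M$. We conclude that

$$
G\;\ge\;\gamma\;\ge\;\frac{D(M_2\ell/2)}{D(M_1\ell/2)}\;\ge\;
\Big(\frac{M_1}{M_2}\Big)^{1/8}\exp\Big[-\frac{\ell^2(M_2^2-M_1^2)}{16}-\frac{\ell(M_2-M_1)}4\Big]. \tag{19}
$$

*Sources that reach the limits.* Take a real smooth $u$ with compact support in $(0,\ell/2)$, and define $f$ by eq. (11). The function $f(\sqrt{\vec p_T^{\,2}+m^2})$ is entire in $\vec p_T$, has type at most $\ell/2$, and decreases rapidly for real $\vec p_T$. By the Paley-Wiener theorem it is the Fourier transform of a real smooth function $\varphi(\vec r)$ supported in $r\le\ell/2$. Let $\chi_L(z)$ be a Gaussian of width $L$, and consider

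$$
j_{\rm I}=\delta(t)\,\varphi(\vec r)\,\chi_L(z),\qquad 
j_{\rm II}=u(|t|)\,\delta^2(\vec r)\,\chi_L(z). \tag{20}
$$

The first current is an instantaneous domain of diameter $\ell$, and is of both types (a) and (b). The second has no transverse size, lives for a time $\ell$, and is of type (a). Up to normalization, their spectra are

$$
U_{\rm I}=\int dk\,\frac{M\,|\tilde\chi_L(k)|^2}{\sqrt{M^2+k^2}}\,|f(M)|^2,\qquad
U_{\rm II}=\int dk\,\frac{M\,|\tilde\chi_L(k)|^2}{\sqrt{M^2+k^2}}\,\big|f(\sqrt{M^2+k^2})\big|^2 .
$$

Normalize $|\tilde\chi_L|^2$ to unit integral and let $L\to\infty$. Both spectra tend to $|f(M)|^2$ pointwise. They are dominated by a constant times $M^{-2}$, so their yields converge as well.

The optimizers in eqs. (13) and (18) can be chosen real, and our functions $u$ approximate them in $L^2$. Hence **the first inequalities in eqs. (1) and (19) cannot be improved**. Copies of either emitter, placed anywhere with independent random signs, form a totally chaotic source with the same normalized spectrum.

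Domain size and emitter lifetime are thus equally effective in producing soft pions. For spherical domains the equivalence is exact. The Fourier transform of a smooth, real, spherically symmetric profile of diameter $\ell$ is even and entire in $|\vec p\,|$, and hence in the energy, with type at most $\ell/2$. It is therefore also the amplitude of a point emitter of lifetime $\ell$. The instantaneous domain and the point emitter create the same pion state.

*The long-range fraction.* Now add to a chaotic source of range $\ell$ an arbitrary uncorrelated component, such as a DCC. Let $A$ be the fraction of the pions above $M_1$ that come from the chaotic source. For $M_1=m$ this is the degree of incoherence used in Ref. [5]. The added component has a nonnegative yield above $M_2$, so $G\ge A\gamma$, or

$$
1-A\;\ge\;1-\frac G\gamma . \tag{21}
$$

This is the strongest lower bound that follows from $G$ and $\ell$. There are two cases to check.

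If $\gamma<G<1$, mix nearly optimal emitters with very small ones, whose ratio is close to one. This reproduces $G$ with $A=1$.

If $0<G\le\gamma$, take any $A<G/\gamma$. Choose a chaotic source whose ratio $G_0$ is so close to $\gamma$ that $AG_0<G$. The other component must then have the ratio $(G-AG_0)/(1-A)$, which lies in $(0,1)$. An instantaneous Gaussian coherent source supplies it, since its ratio varies continuously from 1 to 0 as its radius grows.

*Sources without a strict cutoff.* Suppose that the components have different ranges. We average the last members of eqs. (1) and (19), weighting each component by its yield above $M$ or $M_1$, respectively. Jensen's inequality and $\langle\ell\rangle\le\langle\ell^2\rangle^{1/2}$ show that both elementary bounds hold with $\ell$ replaced by its root mean square value.

Correlations with tails, such as Gaussian ones, can also be included. Write $j=j_0+j_1$, where $j_0$ has range $\ell$ and $j_1$ may be correlated with it in any way. Suppose that $j_1$ alone would emit at most $\epsilon N_>(M_1)$ pions above $M_1$, with $\epsilon<1$.

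Following the angle argument of Landau and Pollak [12], regard the amplitudes as vectors in the $L^2$ space of events, isospin and on-shell momenta with $M>M_1$. The angle between the vectors of $j$ and $j_0$ is at most $\arcsin\sqrt\epsilon$. A vector with ratio $G$ makes the angle $\arccos\sqrt G$ with the subspace supported in $M>M_2$. The triangle inequality gives

$$
\arccos\sqrt G\le\arccos\sqrt\gamma+\arcsin\sqrt\epsilon . \tag{22}
$$

The sum over $\pi^+$ and $\pi^-$ cannot be dropped for charge-asymmetric sources. If $j_{\rm II}$ is given a complex time profile on $(-\ell/2,\ell/2)$, the resulting $\pi^+$ amplitudes are dense in $L^2(m,\infty)$. Indeed, a function orthogonal to all of them has a Fourier transform in the Hardy class that vanishes on an interval, and so is zero. No nontrivial bound on $G$ then holds for one charge alone.

*An example.* The transverse distribution of Ref. [5] is

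$$
A\,\frac{\beta}{\pi}e^{-\beta p_T^2}+(1-A)\,\frac{\beta_c}{\pi}e^{-\beta_cp_T^2},\qquad
\beta=\frac1{\Delta^2}+\frac{R_0^2\delta^2}{\delta^2+4R_0^2},\quad \beta_c=\frac1{\Delta_c^2}+R_c^2 . \tag{23}
$$

Here $\delta$ is the wave packet length, $R_0$ and $R_c$ are the chaotic and coherent radii, and $\Delta$, $\Delta_c$ are momentum widths. That paper takes $A=0.5$, $R_0=5$ fm, $\delta=0.3$ fm, $\Delta=0.3$ GeV and $\Delta_c=0.15$ GeV.

We treat eq. (23) as a spectrum of unknown origin, with $m=0.14$ GeV. Equation (1) at $p_T=0$ requires the range of the whole source to be at least $4\sqrt{\pi h(m)}-1/m$. Next we allow chaotic emitters of any shape with $\ell=3$ fm, and place the cuts at $p_T=0$ and $0.1$ GeV. The last member of eq. (19) gives $\gamma\ge0.7467$. Substitution in these formulas and in eq. (21) gives:

| $R_c$ | Range of the whole source | $G$ | $1-A$, for $\ell=3$ fm |
|---|---|---|---|
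| 1 fm | $\ge3.6$ fm | 0.693 | $\ge0.07$ |
| 2 fm | $\ge5.6$ fm | 0.560 | $\ge0.25$ |
| 3 fm | $\ge8.0$ fm | 0.477 | $\ge0.36$ |

The true value of $1-A$ is 0.5. For the two larger domains, at least half of it is established without any assumption on shapes. The chaotic part alone has $G=0.890$ and gives no signal.

For $\delta\ll R_0$, the lengths $\delta/2$ and $R_c$ enter the slopes in eq. (23) in the same way. The dominance of the DCC radius in Ref. [5] thus reflects the values compared there, $\delta\le1$ fm against $R_c\ge1$ fm.

## IV. Conclusions

We have found the exact limit on the soft pions that classical currents of coherence range $\ell$ can emit. It holds for arbitrary emitter shapes and statistics, with relativistic kinematics and expansion. The limit is eq. (1) at a single momentum and eq. (19) for two cuts. A spectrum that violates eq. (19) requires a component of longer range, and eq. (21) gives the optimal lower bound on its weight. This turns the signal proposed in Ref. [5] into a quantitative test that needs the range of the background but no model of its spectrum.

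The test has a definite scope. It assumes classical currents and free propagation afterwards, so Coulomb distortion must be corrected for. Pions from decays outside this description must be subtracted or counted in $1-A$. The optimal emitters are long in the beam direction. If the longitudinal coherence is also bounded, the inequalities remain true but need not be optimal.

Finally, the limit depends only on the sum of transverse size and duration, and either one alone can reach it. To attribute a long-range component to a DCC, further evidence such as neutral-to-charged fluctuations is needed.
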